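# On the Beavers–Joseph law and its curvature correction for random porous media of high porosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homogenization has justified Saffman's simplification of the Beavers–Joseph law, in which the Darcy velocity is dropped. The original law and the effect of a curved interface both belong to the next order. We derive this order from the Stokes equations in the pore space of a dilute three-dimensional random bed. The grains have size $a$, arbitrary shapes and Poisson distributed centres, and they may overlap. The interface is an arbitrary smooth closed surface.

For an isotropic bed of permeability $K$ that ends abruptly, the Beavers–Joseph law holds with slip coefficient exactly $1$, once two terms are added to the usual coupling conditions. One is the mean curvature times the slip velocity. The other is a surface divergence in the mass balance, and it makes the coupled problem symmetric and well posed. The error is $O(a+K^{3/2})$, which is smaller than the Darcy velocity when $a\ll K\ll1$. For graded beds we obtain a criterion for the validity of the original law. For anisotropic beds we obtain closed formulas for the slip tensor and the pressure jump.

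**Contents.** 1 Introduction · 2 The problem on the scale of the grains · 3 The effective behavior at a curved random bed · 4 Derivation of the interface law · A Normal coordinates · B Auxiliary fields · C Existence for the effective problem

## 1 Introduction

Slow flow through a porous body is described on large scales by Darcy's law, and slow flow outside it by the Stokes equations. Neither system says how the two should be joined. Let $u$ be the velocity of the free fluid, $v$ the Darcy velocity, $K$ the permeability and $\nu$ the normal pointing into the free fluid. A subscript $\tau$ denotes the tangential part of a vector. From their channel experiments, Beavers and Joseph [BJ67] proposed

$$
\alpha K^{-1/2}(u-v)_\tau=(\partial_\nu u)_\tau \tag{1.1}
$$

with an empirical coefficient $\alpha$. This law is usually combined with continuity of the normal velocity and a balance of normal forces.

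Saffman [Saf71], who averaged over a random medium, observed that $u_\tau$ is of order $K^{1/2}$ while $v$ is of order $K$, and he dropped $v$. For curved interfaces, Jones [Jon73] replaced the right hand side of (1.1) by the shear stress. Other conditions account for a transition zone at the surface of the bed [OTW95, CJ06].

Jäger and Mikelić [JM00] proved Saffman's version for a flat interface over a periodic medium. Marciniak-Czochra and Mikelić [MCM12] added the pressure jump. Dobberschütz [Dob15] asked what changes when the interface is curved. Because boundary layers at a general cut through a lattice need not decay exponentially [NR00], he bent the lattice together with the interface. He obtained slip and jump coefficients that depend on the geometry. In his cell problems, however, the interface enters through its slope. A contribution of the curvature itself is of order $K$, like the Darcy velocity in (1.1), and lies below the accuracy of that theory.

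For flat interfaces over periodic media, terms of order $K$ have been computed by Lācis et al. [LSPB20] and, with error estimates, by Eggenweiler and Rybak [ER21, ER25]. They include a normal "transpiration" velocity driven by variations of the slip. The coefficient of the Darcy term is in general not the one in (1.1). Well-posedness of the coupled problems was shown under restrictions on the coefficients in [CGHW10, EDR21].

A second line of work starts from Brinkman's equation. Neale and Nader [NN74] noticed that it gives (1.1) with $\alpha=1$ for plane channel flow; see also [CGW10]. Its boundary layer expansions are studied in [CF03, ACP16], and a mean curvature correction is familiar from the related skin effect [HJN05]. Brinkman's equation is itself a limit of the pore scale problem at fixed $K$ [All91, Rub86, GH19, HJ24], and Darcy's law is the limit for $K\to0$ [All91, Giu21]. To reach (1.1) from the pore scale, one needs an error that is small compared with $K$ as $K\to0$. To our knowledge, these results do not provide this.

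In this work we prove such an estimate and derive the interface law to order $K$. For a dilute isotropic random bed that ends abruptly at a surface $\Sigma$ of mean curvature $H$, the law is

$$
K^{-1/2}(u-v)_\tau=(\partial_\nu u)_\tau+Hu_\tau,\qquad u\cdot\nu=v\cdot\nu-K^{1/2}\operatorname{div}_\Sigma u_\tau . \tag{1.2}
$$

The constants do not depend on the shapes of the grains, and the arrangement of the grains is not adapted to $\Sigma$. As far as we know, this is the first derivation from the pore scale of (1.1) with its Darcy term and an explicit value of $\alpha$, and the first of a curvature correction to it.

The proof compares viscous dissipations. We enclose the dissipation of the pore scale flow between two explicit random quantities. This is the hypercircle method [PS47], and the upper bound uses a trial field of the kind introduced for permeability bounds in [Doi76, RT89]. Because errors enter quadratically, the leading boundary layer profile suffices to determine all terms of order $K$.

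## 2 The problem on the scale of the grains

### 2.1 Description of the geometry

Let $\Omega\subset\mathbb R^3$ and $\Omega_2\subset\subset\Omega$ be bounded smooth domains such that $\Omega_1=\Omega\setminus\overline{\Omega_2}$ is connected. The bed occupies $\Omega_2$, the free fluid occupies $\Omega_1$, and the interface is $\Sigma=\partial\Omega_2$. The viscosity is $1$.

The normal $\nu$ points into $\Omega_1$. We set
$$P=I-\nu\otimes\nu,\qquad S=\nabla_\Sigma\nu,\qquad H=\tfrac12\operatorname{tr}S,$$
so that $H=1/R$ if $\Omega_2$ is a ball of radius $R$. For $x\in\Omega_2$ let $t=\operatorname{dist}(x,\Sigma)$. In a collar $t<t_0$ we use the coordinates $x=y-t\nu(y)$, $y\in\Sigma$; see Appendix A.

We work in the Hilbert space
$$
\mathcal D=\{\phi\in L^6(\mathbb R^3)^3:\ \nabla\phi\in L^2,\ \operatorname{div}\phi=0\},\qquad \langle\phi,\psi\rangle=\int\nabla\phi:\nabla\psi ,
$$
whose norm is written $\|\cdot\|$. Its closed subspace $V$ consists of the divergence free fields in $H^1_0(\Omega)^3$, extended by zero.

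### 2.2 The random bed

A *shape* is a measurable subset $T$ of the closed unit ball. For $e\in\mathbb R^3$, let $W_Te$ be the element of $\mathcal D$ of least norm that equals $e$ almost everywhere on $T$. The resistance matrix $R_T$ is defined by
$$e\cdot R_Te'=\langle W_Te,W_Te'\rangle .$$
For the unit ball, $R_T=6\pi I$.

Fix a probability law $\mathbb Q$ on shapes, regarded as elements $1_T$ of $L^1$. Assume that $\bar R=\int R_T\,d\mathbb Q$ is positive definite, and put $r=\frac13\operatorname{tr}\bar R$. Given a grain size $a>0$ and a number density $\lambda>0$, define

$$
\sigma=(\lambda ar)^{-1/2},\qquad M=\bar R/r,\qquad K=(\lambda a\bar R)^{-1}=\sigma^2M^{-1}. \tag{2.1}
$$

We call the bed *isotropic* if $M=I$, and then identify $K$ with the number $\sigma^2$. This is the case for any shapes with uniformly distributed orientations. For balls with nominal volume fraction $\varphi=\frac43\pi\lambda a^3$, one has $K=2a^2/(9\varphi)$.

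The density may vary in a transition zone. Let $m\in L^\infty(0,\infty)$ satisfy $m\ge0$ and $m=1$ on $(z_0,\infty)$ for some $z_0$. A bed that ends abruptly corresponds to $m\equiv1$. The grains are the sets $x+aT$, where $X=(x,T)$ runs through a Poisson process with intensity measure

$$
d\mu=\lambda\,m(t/\sigma)\,1_{\Omega_2}\,dx\,d\mathbb Q(T).
$$

Let $V^a$ be the space of fields in $V$ that vanish almost everywhere on all grains. For a force $f\in C^\infty(\overline\Omega)^3$, the pore scale velocity is the unique $u^a\in V^a$ with

$$
\langle u^a,\phi\rangle=\int_\Omega f\cdot\phi\qquad\text{for all }\phi\in V^a. \tag{2.2}
$$

This is the Stokes problem with no slip on the grains and on $\partial\Omega$. Its dissipation is $\mathcal E^a(f)=\int f\cdot u^a=\|u^a\|^2$. Both $W_T$ and $u^a$ are limits of penalized problems, so they depend measurably on the grains.

Throughout we assume

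$$
a\le c_0\sigma,\qquad \sigma\le\sigma_0, \tag{2.3}
$$

where $c_0\le\frac14$ and $\sigma_0$ are small constants depending on $\Omega,\Omega_2,\mathbb Q$ and $m$. The first condition says that the solid fraction is small, since $\lambda a^3=a^2/(r\sigma^2)$. The constants $C$, $c$ and those in $O(\cdot)$ may also depend on bounds for finitely many derivatives of the forces. They never depend on $a$ or $\lambda$.

## 3 The effective behavior at a curved random bed

For $\ell>0$ let $\chi_\ell$ be the decaying solution of

$$
\chi_\ell''=\ell^2m\chi_\ell\ \text{ on }(0,\infty),\qquad\chi_\ell(0)=1,\qquad\text{and put }\ \alpha_\ell=-\chi_\ell'(0).
$$

It is obtained by continuing $e^{-\ell z}$ backwards from $z_0$ and normalizing. Hence it is positive, convex and strictly decreasing. Write $\chi=\chi_1$ and

$$
\alpha=\alpha_1=\int_0^\infty m\chi\,dz,\qquad\theta=\int_0^\infty\chi\,dz . \tag{3.1}
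$$

If $m\equiv1$, then $\alpha_\ell=\ell$ and $\alpha=\theta=1$.

For an isotropic bed, the effective problem is to find $(u,p)$ and $(v,q)$ with

$$
\begin{aligned}
-\Delta u+\nabla p=f,\quad \operatorname{div}u&=0&&\text{in }\Omega_1,\qquad u=0\text{ on }\partial\Omega,\\
v=K(f-\nabla q),\quad\operatorname{div}v&=0&&\text{in }\Omega_2,\\
K^{-1/2}(\alpha u_\tau-\theta v_\tau)&=(\partial_\nu u)_\tau+Hu_\tau&&\text{on }\Sigma,\\
u\cdot\nu&=v\cdot\nu-\theta K^{1/2}\operatorname{div}_\Sigma u_\tau&&\text{on }\Sigma,\\
p-\nu\cdot\partial_\nu u&=q&&\text{on }\Sigma .
\end{aligned} \tag{3.2}
$$

Let $\mathcal W$ be the space of pairs $(\phi,\psi)\in H^1(\Omega_1)^3\times L^2(\Omega_2)^3$ of divergence free fields with $\phi=0$ on $\partial\Omega$ and

$$
\psi\cdot\nu=\phi\cdot\nu+\theta\sigma\operatorname{div}_\Sigma\phi_\tau\quad\text{in }H^{-1/2}(\Sigma). \tag{3.3}
$$

For a smooth field $\Gamma$ of symmetric maps of the tangent planes, define

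$$
\mathfrak a_\Gamma\big((u,v),(\phi,\psi)\big)=\int_{\Omega_1}\nabla u:\nabla\phi+\int_\Sigma\Big(\frac\alpha\sigma-\Gamma\Big)u_\tau\cdot\phi_\tau+\frac1{\sigma^2}\int_{\Omega_2}v\cdot\psi,
$$

$$
L_f(\phi,\psi)=\int_{\Omega_1}f\cdot\phi+\theta\sigma\int_\Sigma f\cdot\phi_\tau+\int_{\Omega_2}f\cdot\psi .
$$

Thus $L_f$ tests $f$ against a total flow that consists of the free flow, a current $\theta\sigma\phi_\tau$ along $\Sigma$, and the Darcy flow. Condition (3.3) says that this total flow is divergence free.

**3.1 Theorem.** *Let $\alpha,\theta$ and $K=\sigma^2$ be any positive numbers with $\sigma\Gamma\le\alpha$. There is a unique $(u,v)\in\mathcal W$ with $\mathfrak a_\Gamma((u,v),\cdot)=L_f$ on $\mathcal W$. This equation is the weak form of (3.2) with $Hu_\tau$ replaced by $\Gamma u_\tau$.*

We write $\mathcal E^\Gamma(f)=L_f(u,v)$ for its dissipation. For $\Gamma=H\,\mathrm{Id}$ we denote the solution by $(u^{\rm eff},v^{\rm eff})$ and the dissipation by $\mathcal E^H(f)$. Our main result is the following.

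**3.2 Theorem.** *Let the bed be isotropic, assume (2.3), and let $\alpha,\theta$ be given by (3.1). For all $f,F\in C^\infty(\overline\Omega)^3$,*

$$
\mathbb E\,\Big|\int_\Omega F\cdot u^a-L_F(u^{\rm eff},v^{\rm eff})\Big|\le C\big(a+K^{3/2}\big). \tag{3.4}
$$

*Moreover, for every $k$ and every open $\Omega'\subset\subset\Omega_1$ there is a constant $C$ such that, for small $\sigma$,*
$$\mathbb E\,\|u^a-u^{\rm eff}\|_{C^k(\Omega')}\le C\big(a+K^{3/2}\big).$$

The next two results use some fields that do not depend on $a$ and $\lambda$. Here $M$ is arbitrary.

Let $(u^0,p^0)$ solve the Stokes equations in $\Omega_1$ with force $f$ and $u^0=0$ on $\partial\Omega_1$. The shear $g=\partial_\nu u^0|_\Sigma$ is tangential, because $u^0$ is divergence free. On each tangent plane put

$$
\Lambda=(PMP)^{1/2},\qquad s=\alpha_\Lambda^{-1}g, \tag{3.5}
$$

where $\alpha_\Lambda$ is defined by functional calculus. Let $(u^1,p^1)$ solve the homogeneous Stokes equations in $\Omega_1$ with $u^1=s$ on $\Sigma$ and $u^1=0$ on $\partial\Omega$. Finally, let

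$$
v^0=M^{-1}(f-\nabla q^0),\quad\operatorname{div}v^0=0\ \text{ in }\Omega_2,\qquad q^0=p^0-\frac{K\nu\cdot g}{K\nu\cdot\nu}\ \text{ on }\Sigma. \tag{3.6}
$$

All these fields are smooth up to the boundary.

**3.3 Theorem.** *Let the bed be isotropic. For fixed $\Gamma$ and small $\sigma$,*

$$
\begin{aligned}
\mathcal E^\Gamma(f)={}&\int_{\Omega_1}|\nabla u^0|^2+\sigma\alpha\int_\Sigma|s|^2\\
&+\sigma^2\Big(2\theta\int_\Sigma v^0\cdot s+\int_{\Omega_2}|v^0|^2-\int_{\Omega_1}|\nabla u^1|^2+\int_\Sigma s\cdot\Gamma s\Big)+O(\sigma^3).
\end{aligned} \tag{3.7}
$$

*Consequently, if $K\to0$ and $a/K\to0$, then in $L^1$ of the probability space*

$$
K^{-1}\big(\mathcal E^\Gamma(f)-\mathcal E^a(f)\big)\longrightarrow\int_\Sigma s\cdot(\Gamma-H)s . \tag{3.8}
$$

**3.4 Theorem.** *Let $M$ be arbitrary and assume (2.3). For $f,F\in C^\infty(\overline\Omega)^3$,*
$$
\mathbb E\,\Big|\int_\Omega F\cdot u^a-\int_{\Omega_1}F\cdot(u^0+\sigma u^1)\Big|\le C(a+\sigma^2).
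$$
*For each $F\in C_c^\infty(\Omega_2)^3$ there is a constant $C$ such that*
$$
\mathbb E\,\Big|\int_{\Omega_2}F\cdot\big(u^a-K(f-\nabla q^0)\big)\Big|\le C(a+\sigma^3).
$$

These results give the following picture of the flow.

- **The original law.** For $m\equiv1$, the interface conditions in (3.2) contain (1.2). The error in (3.4) is $o(K)$ when $a\ll K\ll1$. For $\lambda=\varepsilon^{-3}$ and $a=\varepsilon^\gamma$, this is the range $\frac32<\gamma<3$.

- **Curvature.** The correction is $Hu_\tau$ for every profile $m$ and all grain shapes. By (3.8), another choice of $\Gamma$ gives an error of order $K$ whenever the integral there does not vanish. This applies to $\Gamma=0$, as in (1.1). It also applies to $\Gamma=-S$, which is Jones's proposal up to the higher order term $\nabla_\Sigma(u\cdot\nu)$.

- **Graded beds.** The slip law has the form of Beavers and Joseph exactly when $\alpha=\theta$, that is, when $\int_0^\infty(m-1)\chi\,dz=0$. Since $\chi>0$ and $\chi(z)\ge1-\alpha z$, we always have $\alpha\theta>\frac12$. The original form is therefore possible only with $\alpha>1/\sqrt2$.

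- **Anisotropy.** For $m\equiv1$ the slip velocity is $(PK^{-1}P)^{-1/2}\partial_\nu u^0$. For every $m$ the pressure jump is $-K\nu\cdot\partial_\nu u^0/(K\nu\cdot\nu)$. Thus the dependence of both coefficients on the orientation of the interface is explicit.

- **Limits of the result.** The error $a$ is the size of the ambiguity in the position of $\Sigma$. At a fixed small solid fraction $\varphi$, the theorems give the slip length with relative error $O(\sqrt\varphi)$, but they do not resolve the terms of order $K$. We do not prove a second order law at fixed porosity.

As a check that is not used in the proofs, consider uniform flow of speed one past a porous unit ball with $m\equiv1$. The coefficient of $\sigma$ in (3.7) is $6\pi$. For $\Gamma=H$, the coefficient of $\sigma^2$ is $12\pi+3\pi-12\pi+6\pi$. This gives the drag $6\pi(1-\sigma-\frac32\sigma^2)$, in agreement with the expansion of the formula of Debye and Bueche [DB48].

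## 4 Derivation of the interface law

We pass through the Brinkman problem. Put
$$
\mathfrak b(\phi,\psi)=\langle\phi,\psi\rangle+\sigma^{-2}\int_{\Omega_2}m(t/\sigma)M\phi\cdot\psi .
$$
Let $u^B\in V$ solve $\mathfrak b(u^B,\phi)=\int f\cdot\phi$ for all $\phi\in V$, and let $\mathcal E^B(f)=\mathfrak b(u^B,u^B)$. Sections 4.1 and 4.2 compare this problem with the effective one. Section 4.3 compares it with the random bed.

We shall use the seminorm
$$|\phi|_\sigma^2=\|\nabla\phi\|_{L^2(\Omega_2)}^2+\sigma^{-2}\|\phi\|_{L^2(\Omega_2)}^2 .$$
The one-dimensional Poincaré and trace inequalities on the normal segments $0<t<(z_0+1)\sigma$ give

$$
|\phi|_\sigma^2\le C\,\mathfrak b(\phi,\phi),\qquad\|\phi\|_{L^2(\Sigma)}\le C\sigma^{1/2}|\phi|_\sigma. \tag{4.1}
$$

### 4.1 Correction of the velocity and the pressure

#### 4.1.1 The boundary layer functions

The shear $g$ of the flow $u^0$ has to be absorbed inside the bed. For $y\in\Sigma$ and $z>0$ define the tangent fields and the pressure

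$$
\beta(y,z)=\chi_\Lambda(z)s,\qquad h(y)=\int_0^\infty\beta\,dz,\qquad\omega(y,z)=\nu\cdot M\Lambda^{-2}\partial_z\beta .
$$

They are smooth in $y$. Indeed, $\chi_\Lambda$ is obtained by continuing $e^{-z\Lambda}$ backwards from $z_0$ with a linear matrix differential equation, and normalizing. The functions $\beta,\partial_z\beta,\partial_z^2\beta$ and their derivatives in $y$ are bounded by $Ce^{-cz}$.

Since $\partial_z^2\beta=m\Lambda^2\beta$, we have

$$
-\partial_z^2\beta+mM\beta-\nu\,\partial_z\omega=0,\qquad\beta(y,0)=s,\qquad-\partial_z\beta(y,0)=g. \tag{4.2}
$$

The identity $PMK\nu=0$ gives $\Lambda^{-2}PM\nu=-PK\nu/(K\nu\cdot\nu)$. Hence $\omega(y,0)=K\nu\cdot g/(K\nu\cdot\nu)$, and (3.6) reads

$$
q^0+\omega(\cdot,0)=p^0\quad\text{on }\Sigma. \tag{4.3}
$$

#### 4.1.2 Correction of the divergence

Fix a smooth cut-off $\eta(t)$ that equals $1$ near $0$ and has support in $[0,t_0)$. Let $\beta^\sigma$ be the divergence free field (A.1) generated by

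$$
Q(y,t)=\sigma^2\eta(t)\int_{t/\sigma}^\infty\beta(y,z)\,dz .
$$

We write $O_L(\sigma^k)$ for a function supported in the collar whose derivatives of order at most two in $y$ and of order $i\le2$ in $t$ are bounded by $C\sigma^{k-i}e^{-ct/\sigma}$. Formula (A.1) shows that

$$
\beta^\sigma=\sigma\eta\,\beta(y,t/\sigma)+O_L(\sigma^2),\qquad\beta^\sigma|_\Sigma=\sigma s-\sigma^2(\operatorname{div}_\Sigma h)\nu . \tag{4.4}
$$

Let $(u^2,p^2)$ solve the homogeneous Stokes equations in $\Omega_1$ with $u^2=v^0-(\operatorname{div}_\Sigma h)\nu$ on $\Sigma$ and $u^2=0$ on $\partial\Omega$. This is possible because the data have zero total flux. Define

$$
\mathcal U=\begin{cases}u^0+\sigma u^1+\sigma^2u^2&\text{in }\Omega_1,\\ \beta^\sigma+\sigma^2v^0&\text{in }\Omega_2,\end{cases}\qquad
\mathcal P=\begin{cases}p^0+\sigma p^1+\sigma^2p^2&\text{in }\Omega_1,\\ q^0+\eta\,\omega(y,t/\sigma)&\text{in }\Omega_2.\end{cases}
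$$

The two traces of $\mathcal U$ on $\Sigma$ agree, so $\mathcal U\in V$.

**4.1 Proposition.** *The residual $\rho(\phi)=\mathfrak b(\mathcal U,\phi)-\int f\cdot\phi$ satisfies, for $\phi\in V$,*

$$
|\rho(\phi)|\le C\int_{\Omega_2}(e^{-ct/\sigma}+\sigma^2)|\phi|+C\sigma\int_\Sigma|\phi|\le C\sigma^{3/2}|\phi|_\sigma . \tag{4.5}
$$

*In particular, $\mathfrak b(u^B-\mathcal U,u^B-\mathcal U)\le C\sigma^3$.*

*Proof.* Integrate by parts in $\Omega_1$ and in $\Omega_2$, using the pressure $\mathcal P$. In $\Omega_1$ the Stokes equations hold exactly. In $\Omega_2$, (3.6) gives

$$
-\Delta\mathcal U+\sigma^{-2}mM\mathcal U+\nabla\mathcal P-f=(m-1)Mv^0-\sigma^2\Delta v^0+\big[-\Delta\beta^\sigma+\sigma^{-2}mM\beta^\sigma+\nabla(\eta\omega)\big].
$$

By (4.4) and Appendix A, the bracket equals
$$\sigma^{-1}\eta\,(-\partial_z^2\beta+mM\beta-\nu\partial_z\omega)+O(e^{-ct/\sigma}).$$
Its first term vanishes by (4.2). The term $(m-1)Mv^0$ is bounded and supported in $t\le z_0\sigma$.

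By (4.2) and (4.3), the traction $\partial_\nu\mathcal U-\mathcal P\nu$ equals $g-p^0\nu+O(\sigma)$ on both sides of $\Sigma$. This proves the first inequality in (4.5). The second follows from the Cauchy–Schwarz inequality and (4.1). For the last assertion, take $\phi=\mathcal U-u^B$. ∎

Let $N_\varrho$ be the $\varrho$-neighbourhood of $\Omega_2$ in $\mathbb R^3$.

**4.2 Corollary.** *For all $\varrho\ge\sigma$,*

$$
\|u^B\|_{L^2(N_\varrho)}^2\le C\varrho^3,\qquad\|\nabla u^B\|_{L^2(N_\varrho)}^2\le C\varrho,\qquad\|u^B\|_{L^4(\Omega_2)}^4\le C\sigma^5 . \tag{4.6}
$$

*Proof.* In $\Omega_2$ we have $|\mathcal U|\le C(\sigma e^{-ct/\sigma}+\sigma^2)$ and $|\nabla\mathcal U|\le C(e^{-ct/\sigma}+\sigma^2)$. In $\Omega_1$ we have $|\mathcal U|\le C(\sigma+\operatorname{dist}(\cdot,\Sigma))$ and $|\nabla\mathcal U|\le C$. So $\mathcal U$ satisfies (4.6).

The difference $e=u^B-\mathcal U$ satisfies $\|e\|_{H^1(\Omega)}\le C\sigma^{3/2}$ and $\|e\|_{L^2(\Omega_2)}\le C\sigma^{5/2}$. Hence also
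$$\|e\|^4_{L^4(\Omega_2)}\le\|e\|_{L^2(\Omega_2)}\|e\|_{L^6}^3\le C\sigma^7 .$$
So $e$ satisfies (4.6) as well. ∎

### 4.2 The terms of order $K$

In this subsection the bed is isotropic. Then $\beta=\chi s$, $h=\theta s$, $g=\alpha s$ and $q^0=p^0$ on $\Sigma$. Set

$$
\begin{aligned}
J_1&=\int_{\Omega_1}\big(2f\cdot\mathcal U-|\nabla\mathcal U|^2\big),\\
J_\Gamma&=-\sigma\alpha\int_\Sigma|s|^2+\sigma^2\int_\Sigma\big(2\theta f\cdot s-2\alpha s\cdot v^0+s\cdot\Gamma s\big)+\sigma^2\int_{\Omega_2}\big(2f\cdot v^0-|v^0|^2\big).
\end{aligned}
$$

We use twice the following identity for a coercive symmetric form. The dissipation equals twice the load at a trial field, minus the form at that field, plus the squared energy distance from that field to the solution.

**4.3 Lemma.** $\mathcal E^B(f)=J_1+J_H+O(\sigma^3)$.

*Proof.* By Proposition 4.1,
$$\mathcal E^B=2\int f\cdot\mathcal U-\mathfrak b(\mathcal U,\mathcal U)+O(\sigma^3).$$
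The region $\Omega_1$ contributes $J_1$. In $\Omega_2$ write $\mathcal U=A+\sigma^2G$, where $A=\sigma\eta\chi(t/\sigma)s$. By (4.4), $G=v^0+O_L(1)$ and $G_\tau=v^0_\tau$ on $\Sigma$.

Let $\mathfrak b_2$ be the part of $\mathfrak b$ taken over $\Omega_2$. The tangential derivatives of $A$ are $O(\sigma e^{-ct/\sigma})$, so they contribute $O(\sigma^3)$ in what follows. The cut-off causes exponentially small errors. The volume element is $1-2Ht+O(t^2)$, and $\chi'^2+m\chi^2=(\chi\chi')'$. Therefore

$$
\mathfrak b_2(A,A)=\sigma\int_\Sigma|s|^2\int_0^\infty(\chi\chi')'(1-2\sigma Hz)\,dz+O(\sigma^3)=\int_\Sigma(\sigma\alpha-\sigma^2H)|s|^2+O(\sigma^3).
$$

Here we used $\int_0^\infty z(\chi\chi')'\,dz=-\int_0^\infty\chi\chi'\,dz=\frac12$. This identity is the reason why the curvature term does not depend on $m$.

Next, $\partial_t^2A=\sigma^{-2}mA$ up to the cut-off, and $\partial_tA=-\alpha s$ on $\Sigma$. An integration by parts in $t$ gives

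$$
\sigma^2\mathfrak b_2(A,G)=\sigma^2\alpha\int_\Sigma s\cdot v^0+O(\sigma^3).
$$

Finally, the layer terms live on a region of width $\sigma$, so

$$
\sigma^4\mathfrak b_2(G,G)=\sigma^2\int_{\Omega_2}|v^0|^2+O(\sigma^3),
$$
$$
\int_{\Omega_2}f\cdot\mathcal U=\sigma^2\theta\int_\Sigma f\cdot s+\sigma^2\int_{\Omega_2}f\cdot v^0+O(\sigma^3).
$$

These four terms combine to $J_H+O(\sigma^3)$. ∎

**4.4 Lemma.** *For fixed $\Gamma$ and small $\sigma$, $\mathcal E^\Gamma(f)=J_1+J_\Gamma+O(\sigma^3)$.*

*Proof.* Let $u^3$ solve the homogeneous Stokes equations in $\Omega_1$ with data $(\operatorname{div}_\Sigma v^0_\tau)\nu$ on $\Sigma$ and $0$ on $\partial\Omega$. Put
$$u^*=\mathcal U|_{\Omega_1}-\theta\sigma^3u^3,\qquad v^*=\sigma^2v^0 .$$
On $\Sigma$ we have $u^*_\tau=\sigma s+\sigma^2v^0_\tau$ and $u^*\cdot\nu=v^*\cdot\nu-\theta\sigma\operatorname{div}_\Sigma u^*_\tau$. Thus $(u^*,v^*)\in\mathcal W$, and substitution gives

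$$
2L_f(u^*,v^*)-\mathfrak a_\Gamma\big((u^*,v^*),(u^*,v^*)\big)=J_1+J_\Gamma+O(\sigma^3).
$$

It remains to show that the residual of $(u^*,v^*)$ has norm $O(\sigma^{3/2})$. Let $(\phi,\psi)\in\mathcal W$ have $\mathfrak a_\Gamma$-norm one. For small $\sigma$ this implies $\|\phi_\tau\|_{L^2(\Sigma)}\le C\sigma^{1/2}$ and $\|\psi\|_{L^2}\le\sigma$.

The traction of $u^*$ on $\Sigma$ is $g-p^0\nu+\sigma k$, with $k$ bounded in $C^1(\Sigma)$. Using (3.3) in the last line, the three parts of the residual are

$$
\begin{aligned}
\int_{\Omega_1}(\nabla u^*:\nabla\phi-f\cdot\phi)&=-\int_\Sigma(g-p^0\nu+\sigma k)\cdot\phi,\\
\int_\Sigma\Big[\Big(\frac\alpha\sigma-\Gamma\Big)u^*_\tau-\theta\sigma f\Big]\cdot\phi_\tau&=\int_\Sigma g\cdot\phi+O(\sigma^{3/2}),\\
\int_{\Omega_2}(v^0-f)\cdot\psi=-\int_{\Omega_2}\nabla q^0\cdot\psi&=-\int_\Sigma p^0\phi\cdot\nu+O(\sigma^{3/2}).
\end{aligned}
$$

Their sum is $-\sigma\int_\Sigma(k\cdot\nu)(\phi\cdot\nu)+O(\sigma^{3/2})$. Extend $k\cdot\nu$ to a function $\tilde k$ that is bounded in $H^1(\Omega_2)$. By (3.3),

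$$
\int_\Sigma(k\cdot\nu)(\phi\cdot\nu)=\int_{\Omega_2}\nabla\tilde k\cdot\psi+\theta\sigma\int_\Sigma\nabla_\Sigma(k\cdot\nu)\cdot\phi_\tau=O(\sigma).
$$

So the residual is $O(\sigma^{3/2})$, as required. ∎

### 4.3 Correction for the individual grains

We return to arbitrary $M$ and prove the estimate that connects the pore scale with Brinkman's equation.

**4.5 Proposition.** *Under (2.3),*
$$\mathbb E\,|\mathcal E^a(f)-\mathcal E^B(f)|\le C\big(a+a^{1/2}\sigma^{3/2}\big)\le C(a+\sigma^3).$$

We use standard facts about Poisson processes [LP17, Chapters 4 and 12]. For a function $G_X$ with values in a Hilbert space, let $I(G)=\sum_XG_X-\int G\,d\mu$ be the compensated sum. Then $\mathbb E\,I(G)=0$ and

$$
\begin{gathered}
\mathbb E\|I(G)\|\le2\int\|G\|\,d\mu,\qquad\mathbb E\|I(G)\|^2=\int\|G\|^2d\mu,\\
\operatorname{Var}\|I(G)\|^2=\int\|G\|^4d\mu+2\iint\langle G_X,G_{X'}\rangle^2d\mu\,d\mu .
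\end{gathered} \tag{4.7}
$$

We also use the Mecke formula. It states that the expectation of a nonnegative sum over $k$-tuples of distinct points equals the $\mu^{\otimes k}$-integral of the expected summand, evaluated with these $k$ points added to the process.

Recall that $\lambda a\le C\sigma^{-2}$. Together with (4.6) this gives

$$
\int a|u^B(x)|^2d\mu\le C\sigma,\qquad\int a^2|u^B(x)|^4d\mu\le Ca\sigma^3. \tag{4.8}
$$

#### 4.3.1 An upper bound for the dissipation

For a grain $X=(x,T)$, let $W_X$ and its truncation $Y_X$ be the fields of Lemma B.2 with $e=u^B(x)$. For $\sigma_0$ small, $Y_X\in V$. Let $Z_X$ be the orthogonal projection of $W_X$ onto $V$. Both $\|W_X-Z_X\|$ and $\|Z_X-Y_X\|$ are at most $\|W_X-Y_X\|$. Hence

$$
\|W_X-Z_X\|^2+\|Z_X-Y_X\|^2\le C\frac{a^2}\sigma|u^B(x)|^2, \tag{4.9}
$$

and by (4.8) the $\mu$-integral of the right hand side is at most $Ca$.

Define $w^+\in V$ by
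$$
\langle w^+,\phi\rangle=\int f\cdot\phi-\sum_X\langle W_X,\phi\rangle,\qquad\phi\in V .
$$
The sum vanishes for $\phi\in V^a$, by Lemma B.2(i). So $u^a$ is the orthogonal projection of $w^+$ onto $V^a$, and

$$
\mathcal E^a(f)=\|w^+\|^2-\operatorname{dist}(w^+,V^a)^2. \tag{4.10}
$$

**4.6 Lemma.** *We have $w^+=u^B+d-I(Z)$, where $d\in V$ is deterministic and $\|d\|^2\le Ca^2/\sigma$. Moreover,*
$$\mathbb E\,\big|\|w^+\|^2-\mathcal E^B(f)\big|\le C\big(a+a^{1/2}\sigma^{3/2}\big).$$

*Proof.* Put $r_X(\phi)=\langle W_X,\phi\rangle-aR_Tu^B(x)\cdot\phi(x)$. Since $\lambda a\bar R=\sigma^{-2}M$, the equation for $u^B$ gives the stated decomposition with
$$\langle d,\phi\rangle=-\int r_X(\phi)\,d\mu .$$

In $L^2(\Omega_2)$, the function $\phi$ differs from its averages over balls of radius $2a$ by at most $Ca\|\nabla\phi\|_{L^2(N_\sigma)}$. Combining this with Lemma B.2(ii), we get

$$
\int|r_X(\phi)|\,d\mu\le Ca\sigma^{-2}\|u^B\|_{L^2(\Omega_2)}\|\nabla\phi\|_{L^2(N_\sigma)}\le Ca\sigma^{-1/2}\|\nabla\phi\|_{L^2(N_\sigma)} .
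$$

This proves the bound for $d$. By (4.6) it also gives $\int|r_X(u^B)|\,d\mu\le Ca$. In particular,
$$\|u^B+d\|^2=\|u^B\|^2+O(a).$$

We now expand $\|w^+\|^2$ and consider the terms containing $I(Z)$.

*The linear terms.* By (4.7) and (4.8), $\mathbb E\|I(Z)\|^2\le C\sigma$. Hence $\mathbb E|\langle d,I(Z)\rangle|\le Ca$. Furthermore,
$$
\langle u^B,I(Z)\rangle=I\big(aR_Tu^B(x)\cdot u^B(x)\big)+I\big(r_X(u^B)\big).
$$
The first term has second moment at most $Ca\sigma^3$, by (4.8). The second has first absolute moment at most $Ca$.

*The mean of the quadratic term.* By (4.7), (4.9) and Lemma B.2(i),
$$
\mathbb E\|I(Z)\|^2=\int\big(\|W_X\|^2-\|W_X-Z_X\|^2\big)d\mu=\sigma^{-2}\int_{\Omega_2}mMu^B\cdot u^B+O(a).
$$
Adding $\|u^B\|^2$ gives $\mathcal E^B(f)+O(a)$.

*The variance of the quadratic term.* We have $\int\|Z_X\|^4d\mu\le Ca\sigma^3$ by (4.8). Also
$$\langle Z_X,Z_{X'}\rangle=\langle W_X,W_{X'}\rangle-\langle W_X-Z_X,W_{X'}-Z_{X'}\rangle .$$
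So Lemma B.2(v) and (4.9) give
$$
|\langle Z_X,Z_{X'}\rangle|\le Ca^2|u^B(x)||u^B(x')|\big(|x-x'|^{-1}+\sigma^{-1}\big).
$$
Splitting the integral at $|x-x'|=\sigma$, we obtain
$$
\iint\langle Z_X,Z_{X'}\rangle^2d\mu\,d\mu\le Ca^2\sigma^{-4}\Big(\sigma^{-2}\|u^B\|_{L^2(\Omega_2)}^4+\sigma\|u^B\|_{L^4(\Omega_2)}^4\Big)\le Ca^2 .
$$
By (4.7), $\operatorname{Var}\|I(Z)\|^2\le C(a\sigma^3+a^2)$. This completes the proof. ∎

#### 4.3.2 Correction of the no-slip condition

**4.7 Lemma.** $\mathbb E\operatorname{dist}(w^+,V^a)^2\le Ca$.

*Proof.* Put $\xi=I(Y)$ and $w=u^B-\xi$. Then $w^+-w=d-I(Z-Y)$. Lemma 4.6 and (4.9) show that $\mathbb E\|w^+-w\|^2\le Ca$. It therefore suffices to estimate $\operatorname{dist}(w,V^a)$. By (4.7), (4.8) and Lemma B.2(iv),

$$
\mathbb E\|\xi\|_{L^2}^2\le Ca\sigma^2,\qquad\mathbb E\|\xi\|^2\le C\sigma. \tag{4.11}
$$

Call two grains adjacent if their centres are at distance at most $4a$. A *chain* is a sequence of distinct grains in which consecutive ones are adjacent. A *cluster* is a connected component for adjacency. For $k\ge1$ define

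$$
D_k(x,\phi)=a^{-2}\|\phi\|_{L^2(B(x,4ka))}^2+\|\nabla\phi\|_{L^2(B(x,4ka))}^2 .
$$

Since $4a\le\sigma$, Fubini's theorem gives
$$
\int D_k(x,\phi)\,d\mu\le Ck^3\sigma^{-2}\big(\|\phi\|_{L^2(N_{k\sigma})}^2+a^2\|\nabla\phi\|_{L^2(N_{k\sigma})}^2\big).
$$
With (4.11) and (4.6) we deduce

$$
\int\mathbb E\,D_k(x,\xi)\,d\mu\le Ck^3a,\qquad\int D_k(x,u^B)\,d\mu\le Ck^6\sigma . \tag{4.12}
$$

For each cluster we construct a field $\zeta\in V$ that equals $w$ on its grains and is supported in the union of its balls $B(x,2a)$. These unions are disjoint for different clusters. Therefore $w-\sum\zeta\in V^a$, and
$$\operatorname{dist}(w,V^a)^2\le\sum\|\zeta\|^2 .$$

*Isolated grains.* Let $X$ be isolated. The field $u^B(x)-W_X$ vanishes on this grain. Apply Lemma B.1 to $\tilde w=w-(u^B(x)-W_X)$, with $E=\overline{B(x,a)}$ and $\varrho=a$. This gives a field $\zeta$ with $\|\zeta\|^2\le CD_1(x,\tilde w)$.

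In the Mecke formula, adding the point $X$ replaces $\xi$ by $\xi+Y_X$. Since $Y_X=W_X$ on $B(x,4a)$, the field $\tilde w$ becomes $u^B-u^B(x)-\xi$ on this ball. The expected total contribution of the isolated grains is thus at most

$$
C\int\Big(D_1\big(x,u^B-u^B(x)\big)+\mathbb E\,D_1(x,\xi)\Big)d\mu\le C\lambda a^3\|\nabla u^B\|_{L^2(N_\sigma)}^2+Ca\le Ca .
$$

*Larger clusters.* Choose a grain $X_1$ in the cluster. Let $k\ge2$ be the number of grains in a longest chain starting at $X_1$. All balls $B(x,2a)$ of the cluster lie in $B(x_1,4ka)$. Apply Lemma B.1 to $w$, with $E$ the union of the balls $\overline{B(x,a)}$ and $\varrho=a$. This gives $\|\zeta\|^2\le Ck^4D_k(x_1,w)$.

The total contribution of these clusters is therefore at most
$$
C\sum_{k\ge2}k^4\sum_{\text{chains }(X_1,\dots,X_k)}D_k(x_1,w).
$$
In the Mecke formula, $w$ becomes $u^B-\xi-\sum_{l=1}^kY_{X_l}$. By the Hölder and Sobolev inequalities,
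$$
D_k\Big(x_1,\sum_lY_{X_l}\Big)\le Ck^3\sum_l\|Y_{X_l}\|^2\le Ck^3\sum_la|u^B(x_l)|^2 .
$$

The grains adjacent to a given one form a set of $\mu$-measure at most $\delta=Ca^2/\sigma^2$. Each term above depends on only one point of the chain, and integrating out the other points gives a factor $\delta^{k-1}$. By (4.8) and (4.12), the expected contribution is at most

$$
C\sum_{k\ge2}k^{10}\delta^{k-1}\sigma\le C\delta\sigma\le Ca,
$$

provided $c_0$ is so small that $\delta\le\frac12$. ∎

Proposition 4.5 follows from (4.10) and Lemmas 4.6 and 4.7.

### 4.4 Proof of Theorems 3.2–3.4

The pore scale, Brinkman and effective problems are all linear and symmetric. So the pairing of $F$ with the solution for the force $f$ is

$$
\tfrac14\big(\mathcal E(f+F)-\mathcal E(f-F)\big), \tag{4.13}
$$

where $\mathcal E$ is the corresponding dissipation.

*Proof of Theorem 3.2.* Lemmas 4.3 and 4.4 and Proposition 4.5 give

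$$
\mathbb E\,|\mathcal E^a(f)-\mathcal E^H(f)|\le C(a+\sigma^3). \tag{4.14}
$$

Applying this to $f\pm F$ and using (4.13) proves (3.4).

For small $\sigma$, the difference $e=u^a-u^{\rm eff}$ solves the homogeneous Stokes equations in a fixed neighbourhood of $\overline{\Omega'}$. In particular, it is biharmonic there. Take a smooth radial function $\Phi$ with small support, $\int\Phi=1$ and $\int|y|^2\Phi=0$. Then $e=\Phi*e$ near $\overline{\Omega'}$.

Every derivative of $e$ at a point is therefore the pairing of $e$ with a smooth field supported in $\Omega_1$. By (3.4), its first absolute moment is at most $C(a+\sigma^3)$, uniformly in the point. Integrating over the point and using the local embedding $W^{k+4,1}\subset C^k$ proves the second assertion. ∎

*Proof of Theorem 3.3.* Testing the equation for $u^0$ with $\mathcal U-u^0$ gives

$$
J_1=\int_{\Omega_1}|\nabla u^0|^2+2\int_\Sigma(g-p^0\nu)\cdot\mathcal U-\sigma^2\int_{\Omega_1}|\nabla u^1|^2+O(\sigma^3).
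$$

On $\Sigma$ we have $\mathcal U=\sigma s+\sigma^2\big(v^0-\theta(\operatorname{div}_\Sigma s)\nu\big)$ and $g=\alpha s$. Moreover, by (3.6),

$$
\int_\Sigma p^0v^0\cdot\nu=\int_{\Omega_2}(f-v^0)\cdot v^0,\qquad\int_\Sigma p^0\operatorname{div}_\Sigma s=\int_\Sigma(v^0-f)\cdot s .
$$

Inserting these identities in Lemma 4.4 gives (3.7). Then (3.8) follows from (3.7) and (4.14). ∎

*Proof of Theorem 3.4.* Proposition 4.5 and (4.13) give
$$\mathbb E\,\Big|\int F\cdot(u^a-u^B)\Big|\le C(a+\sigma^3).$$
Let $u^B_F$ and $\mathcal U_F$ be the fields of Section 4.1 for the force $F$. Then
$$
\int F\cdot(u^B-\mathcal U)=-\rho(u^B_F).
$$
By (4.6), $|u_F^B|_\sigma\le C\sigma^{1/2}$. So the right hand side is $O(\sigma^2)$ by (4.5). Since $\mathcal U$ differs from $(u^0+\sigma u^1)1_{\Omega_1}$ by $O(\sigma^2)$ in $L^1(\Omega)$, the first estimate follows.

Now let $F\in C_c^\infty(\Omega_2)^3$. The no-slip flow in $\Omega_1$ for this force vanishes, so $|\mathcal U_F|\le C\sigma^2$. The first bound in (4.5) gives $\rho(\mathcal U_F)=O(\sigma^3)$. The second bound, together with Proposition 4.1 for the force $F$, gives $\rho(u_F^B-\mathcal U_F)=O(\sigma^3)$. On the support of $F$, the field $\mathcal U$ equals $\sigma^2v^0=K(f-\nabla q^0)$ up to an exponentially small term. This proves the second estimate. ∎

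## A Normal coordinates

The differential of $(y,t)\mapsto y-t\nu(y)$ acts as $I-tS$ on tangent vectors and maps $\partial_t$ to $-\nu$. The volume element is $j\,dy\,dt$, where
$$j=\det(I-tS)=1-2Ht+O(t^2).$$
The direction $\partial_t$ is orthogonal to the level surfaces of $t$. Hence $\nabla=-\nu\partial_t$ plus derivatives in $y$, and $\Delta=\partial_t^2+(\partial_tj/j)\partial_t$ plus a second order operator in $y$. All coefficients are smooth in the collar.

For a tangent field $\hat\phi$ and a scalar $\phi_t$, the Piola formula reads
$$
\operatorname{div}\big((I-tS)\hat\phi-\phi_t\nu\big)=j^{-1}\big(\operatorname{div}_\Sigma(j\hat\phi)+\partial_t(j\phi_t)\big).
$$
Let $Q(\cdot,t)$ be a family of tangent fields on $\Sigma$. Taking $j\hat\phi=-\partial_tQ$ and $j\phi_t=\operatorname{div}_\Sigma Q$ shows that the field

$$
-j^{-1}\big[(I-tS)\partial_tQ+(\operatorname{div}_\Sigma Q)\,\nu\big] \tag{A.1}
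$$

is divergence free.

## B Auxiliary fields

### B.1 A divergence free cut-off

**B.1 Lemma.** *Let $E$ be compact, and suppose that its $\varrho$-neighbourhood $E_\varrho$ lies in a ball $B$ of radius $k\varrho$, where $k\ge1$. For every divergence free $\phi\in H^1(B)^3$ there is a divergence free $\zeta\in H^1_0(E_\varrho)^3$ with $\zeta=\phi$ on $E$ and*
$$
\|\zeta\|^2\le Ck^4\big(\varrho^{-2}\|\phi\|_{L^2(B)}^2+\|\nabla\phi\|_{L^2(B)}^2\big).
$$
*The constant is absolute.*

*Proof.* On the unit ball, a divergence free $H^1$ field is the curl of an $H^2$ field of comparable norm. To see this, extend it to a compactly supported divergence free field and apply the Biot–Savart law. After scaling to the radius $R=k\varrho$, we obtain $\phi=\operatorname{curl}\Psi$ with the following bound in $L^2(B)$:
$$
R^{-2}\|\Psi\|_{L^2}+R^{-1}\|\nabla\Psi\|_{L^2}+\|\nabla^2\Psi\|_{L^2}\le C\big(R^{-1}\|\phi\|_{L^2}+\|\nabla\phi\|_{L^2}\big).
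$$
Mollifying the indicator of $E_{\varrho/2}$ gives $\vartheta\in C_c^\infty(E_\varrho)$ with $\vartheta=1$ near $E$ and $|\nabla^i\vartheta|\le C\varrho^{-i}$ for $i\le2$. Take $\zeta=\operatorname{curl}(\vartheta\Psi)$. ∎

### B.2 The flow around one grain

**B.2 Lemma.** *Let $T$ be a shape, $e\in\mathbb R^3$, $4a\le\sigma$ and $W=(W_Te)((\cdot-x)/a)$. The following statements hold with absolute constants.*

*(i) We have $W=e$ on $x+aT$ and $\|W\|^2=a\,e\cdot R_Te\le Ca|e|^2$. If $\phi\in\mathcal D$ vanishes on $x+aT$, then $\langle W,\phi\rangle=0$.*

*(ii) If $\phi\in\mathcal D$ and $\bar\phi$ is its average over $B(x,2a)$, then*
$$
|\langle W,\phi\rangle-aR_Te\cdot\bar\phi|\le Ca^{1/2}|e|\,\|\nabla\phi\|_{L^2(B(x,2a))}.
$$

*(iii) For $|y-x|\ge3a$, we have $|W(y)|+|y-x||\nabla W(y)|\le Ca|e|/|y-x|$.*

*(iv) There is a field $Y\in\mathcal D$, supported in $\overline{B(x,2\sigma)}$ and equal to $W$ on $B(x,\sigma)$, such that*
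$$
\|W-Y\|^2\le C\frac{a^2}\sigma|e|^2,\qquad\|Y\|^2\le Ca|e|^2,\qquad\|Y\|_{L^2}^2\le Ca^2\sigma|e|^2 .
$$

*(v) If $W'$ is the field belonging to $x',T',e'$, then $|\langle W,W'\rangle|\le Ca^2|e||e'|/|x-x'|$.*

*Proof.* For (i)–(iii) we may take $x=0$ and $a=1$, by scaling. Statement (i) follows from minimality, by comparison with the flow around the unit ball.

For (ii), Lemma B.1 and Poincaré's inequality give $\zeta\in\mathcal D$ with $\zeta=\phi-\bar\phi$ on the unit ball and $\|\zeta\|\le C\|\nabla\phi\|_{L^2(B(0,2))}$. The field $\phi-\zeta-W_T\bar\phi$ vanishes on $T$. By (i), therefore,
$$\langle W,\phi\rangle=\langle W,\zeta\rangle+R_Te\cdot\bar\phi ,$$
which proves (ii).

By (ii), $|\langle W,\phi\rangle|\le C|e|\|\phi\|_{H^1(B(0,2))}$ on $\mathcal D$. The Hahn–Banach theorem extends this functional, with the same bound, to a distribution supported in $\overline{B(0,2)}$. By uniqueness in $\mathcal D$, the field $W$ is the convolution of this distribution with the Stokes fundamental solution. This gives (iii).

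For (iv), multiply $W$ by a cut-off that changes from $1$ to $0$ in the annulus $\sigma<|y-x|<2\sigma$. The resulting divergence has mean zero. Remove it with Bogovskiĭ's operator in the annulus [Gal11, Section III.3]. The bounds follow from (iii), Poincaré's inequality in the annulus, and the estimate $\|W\|_{L^2(B(x,3a))}\le Ca\|W\|$.

Statement (v) follows from (i) and the Cauchy–Schwarz inequality if $|x-x'|\le6a$. Otherwise it follows from (ii) with $\phi=W'$, and from (iii) applied to $W'$. ∎

## C Existence for the effective problem

*Proof of Theorem 3.1.* The map $\phi\mapsto\operatorname{div}_\Sigma\phi_\tau$ is continuous from $H^1(\Omega_1)^3$ to $H^{-1/2}(\Sigma)$. Hence $\mathcal W$ is a closed subspace of $H^1(\Omega_1)^3\times L^2(\Omega_2)^3$. The form $\mathfrak a_\Gamma$ is symmetric and bounded. It is coercive because $\sigma\Gamma\le\alpha$ and Poincaré's inequality holds in $\Omega_1$. The Lax–Milgram lemma gives a unique solution.

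Testing with pairs $(0,\psi)$ gives $v=K(f-\nabla q)$ for some $q\in H^1(\Omega_2)$. Testing with pairs $(\phi,0)$, where $\phi$ is compactly supported in $\Omega_1$, gives the Stokes equations with some $p\in L^2(\Omega_1)$.

Now let $\phi\in H^1(\Omega_1)^3$ be divergence free with $\phi=0$ on $\partial\Omega$. The right hand side of (3.3) has mean zero. So a Neumann problem in $\Omega_2$ provides $\psi$ with $(\phi,\psi)\in\mathcal W$. Integration by parts and (3.3) turn the weak equation into

$$
\int_\Sigma\Big[-(\partial_\nu u-p\nu)+\Big(\frac\alpha\sigma-\Gamma\Big)u_\tau-\theta\sigma(f_\tau-\nabla_\Sigma q)-q\nu\Big]\cdot\phi=0,
$$

understood as a pairing between $H^{-1/2}(\Sigma)$ and $H^{1/2}(\Sigma)$.

The trace of $\phi$ is an arbitrary field with zero total flux. The bracket is therefore a constant multiple of $\nu$, and this constant can be absorbed in $q$. Since $v_\tau=\sigma^2(f_\tau-\nabla_\Sigma q)$, the tangential and normal parts of the bracket give the slip law and the pressure condition in (3.2). The mass balance is part of the definition of $\mathcal W$. Reversing these steps shows that every solution of (3.2) in this class solves the weak equation. ∎
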